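\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\B}{\mathcal B}
\newcommand{\Sin}{\Sigma^{\rm in}}
\newcommand{\Sout}{\Sigma^{\rm out}}

\begin{document}

\title{Stable Ballistic Cyclers at Every Mass Ratio in the Three-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the circular restricted three-body problem has linearly stable ballistic cyclers for every mass ratio. These symmetric periodic orbits cross the $L_1$ neck once in each direction per period and are elliptic both in the plane and out of it. They occupy infinitely many intervals of Jacobi constant, accumulating at the value where the neck opens. Unless the stable and unstable manifold tubes coincide identically in one realm, the cyclers avoid collisions and are born in saddle-center bifurcations. The existence proof does not determine their sense of revolution. For prograde cyclers we prove that a tangency in the tube construction, paired with a transverse crossing in the other realm, generates an infinite cascade of saddle-center births. A positive proportion of these are fully stable when the Lyapunov orbit is vertically elliptic with irrational rotation number.
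\end{abstract}

\maketitle

Since Poincar\'e, periodic orbits have been the main tool for organizing the dynamics of three bodies~\cite{Poincare}. In the restricted problem, \emph{cyclers} are periodic orbits that are captured by each primary in turn. They pass repeatedly through the neck at $L_1$, where nearby motions separate exponentially, so their stability is a delicate question.

Transport through the neck has a long history. Conley described its local geometry~\cite{Conley}. Llibre, Mart\'inez, and Sim\'o found transverse homoclinic orbits at small mass ratios~\cite{LMS}. Wilczak and Zgliczy\'nski validated symbolic dynamics for the Sun--Jupiter system~\cite{WZ}. Liu and Salom\~ao recently obtained homoclinic and periodic orbits on both sides of the neck for every mass ratio~\cite{LS}. None of these results gives a stable cycler. Ross and Roberts-Tsoukkas found stable prograde cyclers numerically, at mass ratios between $10^{-3}$ and $\frac12$ and with at most three circuits about each primary~\cite{RR}. They conjectured that every symmetric family is born in a saddle-center bifurcation. Elliptic orbits are known to appear near homoclinic tangencies~\cite{Newhouse,DGG} and saddle-center connections~\cite{MHO,LT}. Those theorems assume nondegeneracy conditions that are not known for a prescribed mass ratio, and they do not address vertical stability.

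Here we prove that fully stable cyclers exist for every mass ratio, in infinitely many windows. An action estimate forces tangencies of the manifold tubes, and each tangency produces a cascade of saddle-center bifurcations. The number of turns made in the neck then serves as a dial for the vertical stability index. Our one recent input is the homoclinic theorem of Ref.~\cite{LS}. We do not prove that the resulting cyclers are prograde. Theorem~\ref{thm:cascade} treats prograde cyclers under hypotheses on the tube construction of Ref.~\cite{RR}.

\textit{Model.}
With primaries of masses $m_1=1-\mu$ and $m_2=\mu$, the planar equations and the vertical variational equation are
\begin{equation}
\ddot x-2\dot y=-\bar U_x,\qquad \ddot y+2\dot x=-\bar U_y,\qquad \ddot z+\bar U_{zz}z=0,
\end{equation}
where $\bar U=-\frac12(x^2+y^2)-m_1/r_1-m_2/r_2$. We replace the Jacobi constant $C$ by the energy $E=(C_1-C)/2$, where $C_1$ is its value at $L_1$. The map $\sigma$ that changes the signs of $y,\dot x,\dot z$ reverses time. We regularize collisions in the spatial problem by Moser's method~\cite{Moser70}. The planar flow and its vertical linearization are then analytic through collisions. The indices $s_p$ and $s_v$ are the half-traces of the planar return map's derivative and of the vertical monodromy. An orbit is \emph{fully stable} if $|s_p|<1$ and $|s_v|<1$.

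Near $L_1$ there are analytic canonical coordinates $\xi,\eta,w=\sqrt{2I}e^{i\phi}$ in which~\cite{Moser58}
\begin{equation}
E=h(J,I)=-\lambda J+\omega I+\cdots,\quad J=\xi\eta,\qquad
\dot\xi=-h_J\xi,\quad\dot\eta=h_J\eta,\quad\dot\phi=h_I .
\end{equation}
They can be chosen so that $\sigma(\xi,\eta,w)=(\eta,\xi,\bar w)$~\cite{MHO,LT}. The Lyapunov orbit $\gamma$ is $\xi=\eta=0$, $I=I_E$. Put $j=I-I_E$, which has the sign of $J$, and $\tau=\xi^2-\eta^2$. The \emph{neck} is $N=\{|\tau|\le\delta^2,\ |J|\le\delta^2\}$. We take $\delta$ small and then $0<E<E_0(\delta)$. The neck separates two \emph{realms}, one around each primary.

Orbits enter $N$ from realm $i$ through a disk $\Sin_i\subset\{\tau=-\delta^2\}$ and leave toward it through $\Sout_i=\sigma\Sin_i$. Each disk has area coordinates $(\phi,j)$. The stable and unstable tubes of $\gamma$ cut the incoming and outgoing disks in the circles $j=0$. An orbit with $j>0$ \emph{bounces} back into its realm, and one with $j<0$ \emph{transits}. Integration gives the passage map
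\begin{equation}
(\phi,j)\mapsto(\phi+\Theta,j),\qquad \Theta=-\kappa(j,E)\log|j|+\beta(j,E),
\label{eq:pass}
\end{equation}
with $\kappa>0$ and $\beta$ analytic.

A \emph{cycler} is a periodic orbit with exactly two transits per period. A \emph{saddle-center bifurcation} is a point on a regular analytic curve of symmetric periodic orbits where $C$ has a strict local extremum and $s_p-1$ changes sign. We do not require the extremum to be quadratic. We call $\mu$ \emph{degenerate} if, in one of the realms, the stable and unstable tubes coincide for all small $E>0$.

\begin{theorem}\label{thm:main}
For every $\mu\in(0,\frac12]$ there are infinitely many disjoint intervals of Jacobi constant, accumulating at $C_1$, each of which carries a continuous family of fully stable symmetric cyclers of the regularized flow. If $\mu$ is not degenerate, the cyclers are collision-free and each family begins at a saddle-center bifurcation.
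\end{theorem}

We show below that degeneracy requires an orbit homoclinic to the equilibrium $L_1$ itself, which we call a \emph{loop}.

\textit{Tangencies.}
An \emph{arc} is an immersed analytic curve $s\mapsto(\phi,j)(s,E)$ on one of the disks, depending analytically on $E$. Suppose $j(s_*,E_*)=0$ and $j(\cdot,E_*)\not\equiv0$. On each side of $E_*$, the number of zeros of $j(\cdot,E)$ near $s_*$ is eventually constant. If it is one on both sides, the zero continues with a constant \emph{sign pattern}, meaning the signs of $j$ to its left and right. Otherwise we say that the arc has a \emph{contact}. Then $j_s(s_*,E_*)=0$, and on one side of $E_*$ either
\begin{itemize}
\item[(a)] two consecutive zeros bound a lobe that shrinks to $s_*$, or
\item[(b)] $j$ has no zero near $s_*$.
\end{itemize}
The sign of $j$ on the lobe in (a), or near $s_*$ in (b), is a \emph{sign} of the contact.

An \emph{excursion} is an orbit segment from $\Sout_i$ to $\Sin_i$ without transits; it may bounce. It is a \emph{homoclinic} if $j=0$ at both ends. Nearby orbits define an analytic area-preserving map $G$, and the image of the outgoing circle is an arc with $j=g(\phi,E)$. The homoclinic is transverse if $g_\phi\ne0$. A contact of this arc is a \emph{contact of the realm}. The tubes \emph{coincide} if a single $G$ carries the whole outgoing circle onto the incoming one.

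We use the following result, whose proof is partly computer-assisted~\cite[Theorem 1.2 and Proposition 11.2]{LS}.

\smallskip\noindent
(LS) For every $\mu$ and every sufficiently small $E>0$, each realm contains collision-free homoclinics. They can be chosen transverse unless the stable and unstable branches of $\gamma$ in that realm are equal.
\smallskip

To find a contact we follow a homoclinic as the neck closes. The danger is that its length diverges first. Action bounds exclude such behavior for periodic orbits on contact-type levels~\cite{BFK}. A homoclinic can exchange action with its infinite tails, so we correct the action by a rotation angle.

\begin{lemma}\label{lem:clock}
There are constants $b,L>0$ and a positive function $\B$ on the homoclinics of a realm, for $0<E<E_0$, with the following properties.
\begin{itemize}
\item[(i)] The number of bounces and the regularized time spent outside $N$ are at most $L\B$.
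\item[(ii)] Along a continuous, piecewise analytic family with constant sign pattern, or with $g\equiv0$, $\B$ is continuous and $|d\B|\le L\B\,|dE|$.
\item[(iii)] A homoclinic that is a limit of proper subexcursions of homoclinics with $\B\le\B_0$ has $\B\le\B_0-b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q$ be the position relative to the realm's primary, $r=|q|$, and $p$ the momentum. The primitive $\alpha=-q\cdot dp$ of the symplectic form extends over collisions. On the Hamiltonian field $X$ it satisfies $\alpha(X)\ge r(\bar U_r-|\dot q|)$.

At $E=0$ the realm lies in the disk about the primary with $L_1$ on its boundary. On this punctured disk $\bar U_{rr}\le-1$, and $\bar U_r>0$ except at $L_1$~\cite[Sec.~5]{AFKP}. Hence $\bar U_r^2-|\dot q|^2$ is nonincreasing along each ray and equals $\bar U_r^2$ on the zero-velocity curve. On the ray to $L_1$ it decreases strictly. It is therefore positive except at $L_1$. Also $r\alpha(X)\to m_i$ at collision.

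By compactness, for small $E_0$, a stretch outside $N$ of regularized duration $T$ has action at least $c_\delta T$. Its action also exceeds a constant $a>0$ independent of $\delta$, because it follows the unstable manifold of $L_1$ out to a fixed distance. Inside $N$ we have $\alpha=I\,d\phi+\xi\,d\eta+dS$ with $S=O(\delta)$.

Next we frame the tangent planes of the energy level modulo $X$. In $N\setminus\gamma$ the level sets of $\tau$ are transverse to the flow and have $w$ as a local coordinate, which gives a frame. Outside $N$ we use the quaternionic frame of the Levi-Civita chart, which is invariant under the deck map. We interpolate between the two on a collar $S^2\times[0,1]$ of $N$, smoothly for $0\le E\le E_0$. This is possible because the collar is simply connected.

Transport $\partial_\phi$ along the homoclinic, and let $\vartheta$ be its angle in this frame. Let $\chi\in[-\pi,\pi]$ be the angle from $\partial_\phi$ to the transported vector at the endpoint. When these are opposite, take $\chi=-\pi$ if $g$ increases through zero and $\chi=\pi$ otherwise. Then $\chi$ is continuous along the families in (ii). Define
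\begin{equation}
\Delta=\int d\vartheta-\chi,\qquad \B=\int\alpha-S_{\rm end}+S_{\rm start}-I_E\Delta .
\end{equation}
Modulo $2\pi$, $\Delta$ equals $\phi_{\rm end}-\phi_{\rm start}$. If $t$ is the physical duration, the first variation of the action is $t\,dE$ plus the endpoint values of $\alpha$. Therefore
\begin{equation}
d\B=(t-I_E'\Delta)\,dE,\qquad I_E'=1/h_I(0,I_E).
\label{eq:dB}
\end{equation}

A bounce lasts a time $O(\log(2\delta^2/J))$. During it, $\int d\vartheta$ differs from $\Theta$ by less than $\pi$, since the derivative of a twist map is a rotation composed with a shear. Both $jh_I+Jh_J$ and $1-I_E'\dot\phi$ are $O(J)$. So a bounce contributes $O(\delta)+O(E_0)$ to $\int(\alpha-I_E\,d\vartheta)$, and $O(1)$ to $t-I_E'\Delta$. On an outside stretch, $t$ and $\int d\vartheta$ are $O_\delta(T)$.

Choose $\delta$ and then $E_0$ so that each outside stretch contributes at least three quarters of its action to $\B$. Require also that each bounce, the total of the end terms, and $\pi I_E$ are at most $a/16$ in size. Then $\B$ is at least half the outside action. This gives (i), and (ii) follows from Eq.~\eqref{eq:dB}. A proper subexcursion omits at least one stretch, and as many bounces as stretches. Changing the initial vector alters $\int d\vartheta$ by less than $\pi$. Thus (iii) holds with $b=a/2$.
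\end{proof}

By (i), a sequence of homoclinics with bounded $\B$ has a subsequence that either converges to a homoclinic or \emph{breaks}, meaning that $j\to0$ at some bounce. In the second case, the part before the first such bounce converges to a homoclinic. If $E\to0$, the limit is a loop.

\begin{lemma}\label{lem:coincide}
(1) If $g(\cdot,E)\equiv0$ near some homoclinic, the tubes coincide at $E$. In particular, they coincide if there are uncountably many homoclinics at $E$.

(2) Suppose the tubes coincide at $E_*>0$, or $E_*=0$ and there is a loop. Then either they coincide at every positive $E$ near $E_*$, or they coincide at no other nearby energy and contacts accumulate at $E_*$.
\end{lemma}

\begin{proof}
(1) Call a homoclinic flat if $g(\cdot,E)\equiv0$ near it. The others are countable, since those of bounded duration are isolated. Choose a flat one whose value $\B_0$ is less than $b$ above the infimum over flat ones. Continue it in $\phi$, which keeps $\B$ constant. By analyticity, the continuation can stop at some $\phi_1$ only by breaking.

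In that case $\phi_1$ is itself homoclinic, and the orbits on one side of it bounce with $j\to0$. By Eq.~\eqref{eq:pass} they leave $N$ along a spiral that accumulates on the entire outgoing circle. By Lemma~\ref{lem:clock}(iii), every point of that circle is homoclinic with $\B\le\B_0-b$. One of these is flat, a contradiction.

(2) For $E$ near $E_*$, a single map $G$ carries the outgoing circle to a graph $j=u(\phi,E)$, with $u\to0$ as $E\to E_*$. The function $u$ is analytic in $(\phi,E)$, or in $(\phi,\sqrt E)$ if $E_*=0$. In the latter case the rescaled graph tends to an ellipse centered at $w=0$. Stokes' theorem on the tube gives $\oint u\,d\phi=0$.

If $u\equiv0$, we have the first alternative. Otherwise $u(\cdot,E)$ takes both signs for $E\ne E_*$ near $E_*$, so part of the tube transits and the tubes do not coincide. For $E_*<E\le E_1$, with $E_1$ arbitrarily close to $E_*$, there is a lobe $\ell_E\subset\mathbb R$ on which $u>0$. Its endpoints are continuous and bounded in $E$.

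By reversibility, the graph $j=u(-\phi,E)$ on the outgoing disk lies in the stable tube. So we obtain a homoclinic with an additional bounce whenever
\begin{equation}
\phi,\psi\in\ell_E,\qquad \phi+\psi+\Theta(u(\phi,E),E)=2\pi n,\qquad u(\phi,E)=u(\psi,E).
\end{equation}
At $E_1$ this system is solvable for some large $n$. Indeed, as $\phi$ approaches an end of the lobe, $u(\phi)\to0$ while $\psi$ sweeps across the lobe for successive $n$. Fix such an $n$. On its solutions $\Theta$ is bounded, so $u(\phi,E)$ is bounded away from zero. The solution set is therefore compact and stays away from $E_*$. A solution of least energy is not flat, by (1), and has no continuation to lower energy. It is a contact.
\end{proof}

By (1), (LS) provides a collision-free transverse homoclinic whenever the tubes do not coincide in our sense.

\begin{proposition}\label{prop:dichotomy}
Each realm satisfies one of two alternatives.
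\begin{itemize}
\item[(D)] The tubes coincide for all $E\in(0,E_0)$, and there is a loop.
\item[(T)] The energies of coincidence are isolated. Contacts accumulate at each of them and at $E=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coincide}(2), each energy of coincidence is either isolated or interior to the set of such energies. On an interval of coincidence, $\B$ is bounded by Lemma~\ref{lem:clock}(ii). At an endpoint in $(0,E_0)$, every point of the outgoing circle is therefore homoclinic. That endpoint is a nonisolated energy of coincidence, hence interior. So an interval of coincidence extends to all of $(0,E_0)$, and letting $E\to0$ gives a loop. This is (D).

Otherwise all energies of coincidence are isolated, and contacts accumulate at them. Suppose there is no contact in $(0,E_2)$. Then there is no coincidence there, and every homoclinic continues locally with constant sign pattern. Take a homoclinic at some $E_1<E_2$, with value $\B_1$. Consider the set of $E\in(0,E_1]$ that carry a homoclinic with
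\[
\B\le\B_1e^{L(E_1-E)} .
\]
It extends to the left of each of its points by Lemma~\ref{lem:clock}(ii). It is closed in $(0,E_1]$ by compactness and Lemma~\ref{lem:clock}(iii). Hence it is all of $(0,E_1]$, and letting $E\to0$ gives a loop. Lemma~\ref{lem:coincide}(2) at $E_*=0$ now gives contacts or coincidence in $(0,E_2)$, a contradiction.
\end{proof}

\textit{Construction.}
The contacts just found may be degenerate. One passage through the neck turns any contact into a regular fold. We use the fact that sets defined from restricted analytic functions and the logarithm form an o-minimal structure~\cite{vdDM}. In particular, a definable function of one variable is piecewise continuous and monotone, and a smooth definable function has finitely many critical values.

Let an arc $\Lambda$ on an incoming disk have a contact at $(s_*,E_*)$. Its sign selects a bounce or a transit, and thus an outgoing disk. Let $\Lambda'$ be an arc on that disk which crosses $j=0$ transversally, written $\phi=f(j,E)$. On the part of $\Lambda$ with the chosen sign, orbits connect $\Lambda$ to $\Lambda'$ exactly when
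\begin{equation}
\Psi(s,E):=\phi+\Theta(j,E)-f(j,E)=2\pi n,\qquad n\in\mathbb Z .
\label{eq:Psi}
\end{equation}

\begin{lemma}\label{lem:fold}
For every large $n$, Eq.~\eqref{eq:Psi} defines a regular analytic curve. It contains a point $(s_n,E_n)$ at which $E$ has a strict local extremum and $\Psi_s$ changes sign along the curve. Moreover $s_n\to s_*$ and $0<|E_n-E_*|\le e^{-cn}$ for some $c>0$.
\end{lemma}

\begin{proof}
Let $F(E)$ be the minimum of $\Psi$ over the lobe in case (a), or its maximum over a small fixed interval about $s_*$ in case (b). In case (a), $\Psi\to\infty$ at the ends of the lobe. In case (b), $\Psi$ stays bounded at the ends of the interval. In both cases $F\to\infty$ as $E\to E_*$, and the extremum is interior. The \L ojasiewicz inequality, applied to $\max|j|$ or $\min|j|$, gives $F=O(\log(1/|E-E_*|))$.

By o-minimality, $F$ is continuous and strictly monotone near $E_*$, and $2\pi n$ is a regular value of $\Psi$ for large $n$. Define $E_n$ by $F(E_n)=2\pi n$, and let $s_n$ attain the extremum. Nearby solutions lie on one side of $E_n$, and $\Psi(\cdot,E_n)$ is not constant. Thus the curve is locally a graph $E(s)$ with a strict extremum, and $\Psi_s=-\Psi_EE'(s)$ changes sign.
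\end{proof}

An arc on an incoming disk is \emph{symmetric} if its orbits start on an open piece of the curve $\operatorname{Fix}\sigma$. At the starting point choose a $\sigma$-invariant section, with eigenvectors $e_1,e_2$ of $\sigma$ for the eigenvalues $1,-1$. Transport them to the disk, where $e_1$ is tangent to the arc. At a point with $j=0$, the arc is transverse if $dj(e_1)\ne0$. It is \emph{nondegenerate} if also $dj(e_2)\ne0$. We need three constructions, each of which persists for nearby energies.

(S1) \emph{A transverse homoclinic in realm $i$ gives a nondegenerate symmetric arc on $\Sin_i$ without transits.} Start on the section $\tau=0$, $J>0$, where $\sigma(\phi,j)=(-\phi,j)$, $e_1=\partial_j$, and $e_2=\partial_\phi$. Orbits from $\phi=0$ leave $N$ along the spiral $\phi=\Theta/2$. The vectors $e_1,e_2$ become $(\Theta_j/2,1)$ and $(1,0)$. As $j\to0$, the turns of the spiral converge in $C^1$ to the outgoing circle, and both directions converge to its tangent. Carry a late turn along the homoclinic.

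(S2) \emph{A transverse symmetric arc on $\Sin_2$ and a transverse homoclinic in realm 1 give a transverse symmetric arc on $\Sin_1$ with one more transit.} The part of the arc with $j<0$ leaves $N$ along a spiral of the same kind, and the same argument applies.

(S3) \emph{If the tubes coincide in realm $i$, there is a transverse symmetric arc on $\Sin_i$ without transits.} Near the outgoing circle $\sigma G$ is an involution. Since $G$ preserves area and $\oint I\,d\phi$, this involution reverses the orientation of the circle and preserves its two sides. It therefore has a curve of fixed points transverse to the circle. The corresponding excursions have their midpoints on $\operatorname{Fix}\sigma$.

If $\Lambda_A$ and $\Lambda_B$ are symmetric arcs, an orbit connecting $\Lambda_A$ to $\sigma\Lambda_B$ meets $\operatorname{Fix}\sigma$ twice. It is thus a symmetric periodic orbit.

\textit{Stability.}
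Let $\rho(E)$ be the ratio of the vertical Floquet frequency of $\gamma$ to its planar frequency. The Appendix proves the following fact.

\begin{lemma}\label{lem:rho}
For every $\mu$ and small $E_0$, the orbit $\gamma$ is vertically elliptic and $\rho$ is strictly increasing on $(0,E_0)$.
\end{lemma}

\begin{proposition}\label{prop:stab}
Apply Lemma~\ref{lem:fold} to a symmetric arc $\Lambda_A$ with a contact at $E_*$, taking $\Lambda'=\sigma\Lambda_B$ with $\Lambda_B$ symmetric and nondegenerate. For large $n$, $(s_n,E_n)$ is a saddle-center bifurcation. If $\gamma$ is vertically elliptic at $E_*$, then at this bifurcation
\begin{equation}
s_v=v\bigl(2\pi n\rho(E_*)\bigr)+o(1),\qquad v(\theta)=P\cos(2\theta-\theta_0)-P_0,\qquad P\ge1+|P_0| .
\label{eq:sv}
\end{equation}
The constant $P$ is bounded in terms of the vertical transfer matrices along the orbits of the two arcs, locally uniformly in $E_*$.
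\end{proposition}

\begin{proof}
Let $M=(M_{kl})$ be the derivative of the half-period map in the bases $e_1,e_2$, normalized so that $\det M=1$. The monodromy is $\sigma M^{-1}\sigma M$, so
\begin{equation}
s_p=1+2M_{12}M_{21}.
\end{equation}
The entry $M_{21}$ is the derivative of the perpendicular-crossing condition along $\operatorname{Fix}\sigma$. It is a nonvanishing multiple of $\Psi_s$ and changes sign at the fold.

Up to sign, $M_{12}$ is the area spanned on the outgoing disk by the two transported vectors $e_2$. By Eq.~\eqref{eq:pass},
\[
M_{12}=\pm\Theta_j\,dj(e_2^A)\,dj(e_2^B)+O(1).
\]
At the contact $dj(e_1^A)=0$, so $dj(e_2^A)\ne0$. Also $dj(e_2^B)\ne0$ by hypothesis, and $|\Theta_j|\to\infty$. Hence $M_{12}\ne0$ for large $n$, and $s_p-1$ changes sign.

For the vertical equation, use $\phi$ as time in the neck. On $\gamma$, a periodic symplectic change of frame reduces its solutions to rotations $R(\rho\phi)$. Along a passage, the coefficients differ from those on $\gamma$ by $O(|\xi|+|\eta|+|j|)$. The first two terms decay exponentially away from the two ends of the passage, and $|j|\Theta\to0$. Variation of constants and dominated convergence show that the transfer matrix is
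\begin{equation}
Y^{\rm out}R(\rho\Theta)\,Y^{\rm in}+o(1)\qquad(j\to0).
\label{eq:Y}
\end{equation}
Here $Y^{\rm in},Y^{\rm out}\in SL(2,\mathbb R)$ depend continuously on $E$ and on the entry and exit angles. In particular, these transfer matrices are bounded.

At the fold, $\Theta-2\pi n$ converges, and $n[\rho(E_n)-\rho(E_*)]\to0$ by Lemma~\ref{lem:fold}. The vertical half-period matrix is therefore $V_BR(\theta)V_A+o(1)$, with $\theta=2\pi n\rho(E_*)$ and $V_A,V_B$ independent of $n$. Thus $s_v=v(\theta)+o(1)$, where
\[
v(\theta)=\tfrac12\operatorname{tr}\bigl[\sigma_AR(-\theta)\sigma_BR(\theta)\bigr],\qquad
\sigma_A=V_A\sigma V_A^{-1},\quad \sigma_B=V_B^{-1}\sigma V_B .
\]
Each of $\sigma_A,\sigma_B$ has trace $0$ and determinant $-1$. It is therefore $\sqrt{1+q^2}$ times an orthogonal reflection, plus $qR(\pi/2)$, for some real $q$. This gives Eq.~\eqref{eq:sv} with $P=\sqrt{(1+q_A^2)(1+q_B^2)}$ and $P_0=q_Aq_B$.
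\end{proof}

The function $v$ has a zero, and $|v'|\le2P$. So $|v|<\frac12$ on an interval of angles of length at least $1/(2P)$. Suppose $\rho(E_*)$ is irrational, or rational with denominator greater than $4\pi P$. Then infinitely many $n$ fall in this interval, and for the large ones the elliptic branch is born fully stable.

\textit{Stable cyclers at every mass ratio.}
We now prove Theorem~\ref{thm:main}. Suppose first that some realm satisfies (T), and label it 1. Choose a contact of this realm at an arbitrarily small energy $E_*$. Its tubes do not coincide at $E_*$, so it has a transverse homoclinic. Fix a nondegenerate symmetric arc $\Lambda_B$ on $\Sin_1$ from (S1).

By (S1) or (S3), realm 2 has a transverse symmetric arc on $\Sin_2$. If the contact has negative sign, call this arc $\Lambda_0$. Otherwise let $\Lambda_0$ be its prolongation to $\Sin_1$ by (S2). Apply Lemma~\ref{lem:fold} to the contact with $\Lambda'=\sigma\Lambda_0$. For each large $k$ we obtain a regular fold, at $E_k\ne E_*$, of orbits leading from the outgoing circle to $\operatorname{Fix}\sigma$. They make exactly one transit.

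Reflect these orbits by $\sigma$. They belong to a symmetric arc $\Lambda_k$ on $\Sin_1$. Regularity of the fold means that, in the space $\Sin_1\times\{E\}$, the surface swept out by $\Lambda_k$ meets $j=0$ transversally. The intersection curve has a strict extremum of $E$ at $E_k$. Hence $\Lambda_k$ has a lobe on one side of $E_k$, and on the other side it has no zero and the opposite sign. It has a contact of each sign.

Use the positive sign and apply Proposition~\ref{prop:stab} to $\Lambda_k$ and $\Lambda_B$ at $E_k$. The closing passage is a bounce. Each half-period has one transit, so the periodic orbits are cyclers.

It remains to choose $k$. The orbit of $\Lambda_k$ consists of pieces that converge as $k\to\infty$, together with one long passage through $N$. By Eq.~\eqref{eq:Y} its vertical transfer matrix is bounded, so $P$ is bounded independently of $k$. By Lemma~\ref{lem:rho}, $\rho(E_k)\to\rho(E_*)$ with $\rho(E_k)\ne\rho(E_*)$. For large $k$, therefore, $\rho(E_k)$ is irrational or has denominator greater than $4\pi P$. This gives fully stable cyclers, born in saddle-center bifurcations at energies arbitrarily close to $E_k$. Letting $E_*\to0$ gives infinitely many disjoint windows.

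If $\mu$ is not degenerate, both realms satisfy (T), and we can arrange that neither has coincident tubes at $E_*$. Indeed, if those of realm 2 coincide there, we take a nearby contact of realm 2 and exchange the labels. All the transverse homoclinics used above can then be chosen collision-free. Only the excursion near the contact could meet a primary.

The collision states at each energy form a circle. So the data $(\phi,j,E)$ for which this excursion collides form a subanalytic set of dimension at most two. The arcs $\Lambda_k$ correspond to distinct level surfaces of the definable function $\phi+\Theta-f$. Only finitely many of them meet the collision set in dimension two. For large $k$, the colliding parameters $(s,E)$ of $\Lambda_k$ thus have dimension at most one. For the same reason, the curve~\eqref{eq:Psi} meets them in finitely many points when $n$ is large. Shortening the stable window toward the fold makes it collision-free.

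Finally, suppose both realms satisfy (D). Each loop defines an analytic map $G_i(w,E)$ near $(0,0)$ that preserves the circles $I=I_E$. Hence $DG_i(0,0)$ is a rotation. The fixed curves of $\sigma G_i$ give symmetric arcs $\Lambda_i$, and in the variable $W=w/E$ these converge in $C^1$ to straight lines as $E\to0$. For bounded $W$, a transit takes a time $t=\lambda^{-1}\log(1/E)+{\rm const}+o(1)$. In $C^1$ it is asymptotic to a rotation by $\omega t$.

Let $\zeta=\omega t+{\rm const}$ be the angle between the limiting lines of $\sigma\Lambda_2$ and of the rotated $\Lambda_1$. When $\sin\zeta$ is bounded away from zero, the arcs intersect and give a symmetric cycler. Its monodromy is asymptotic to the product of the two reflections in these lines, so $s_p=\cos2\zeta+o(1)$.

In the neck $\bar U_{zz}=c_2+O(|\xi|+|\eta|+|w|)$, with $c_2>0$ constant. The argument for Eq.~\eqref{eq:Y} gives $s_v=v(\sqrt{c_2}\,t)+o(1)$, with $v$ of the form~\eqref{eq:sv}. Each period of $v$ contains an interval of fixed length on which $|v|<\frac12$. On a subinterval, $|\sin2\zeta|$ exceeds a fixed positive constant. These subintervals give infinitely many fully stable windows as $t\to\infty$. This completes the proof of Theorem~\ref{thm:main}. \qed

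\textit{Family structure.}
The same mechanism applies to the prograde $(k_1,k_2)$-cyclers of Ref.~\cite{RR}, which make $k_i$ prograde circuits about $m_i$. There the Jacobi constant is bounded by a value $C_{(k_1,k_2)}$ at which a tube cut first touches the symmetry line. In the next statement $C_*$ plays the role of this bound, and it need not be close to $C_1$.

\begin{theorem}\label{thm:cascade}
Suppose that at $C=C_*$ the Lyapunov orbit $\gamma$ lies between the primaries and is hyperbolic with positive multipliers. Suppose each realm contains a collision-free symmetric homoclinic, making $k_1$ and $k_2$ prograde circuits respectively. Assume that one of them is transverse. At the other, assume that the symmetry line touches the cut of the stable tube, lies locally outside it for $C>C_*$, and enters it for $C<C_*$.

Then for every large $n$, a branch of symmetric prograde $(k_1,k_2)$-cyclers, making $n+O(1)$ turns near $\gamma$ at each transit, is born in a saddle-center bifurcation. The birth occurs at a local maximum $C^{(n)}$ of the Jacobi constant, with $0<C_*-C^{(n)}\le e^{-cn}$ for some $c>0$. If $\gamma$ is vertically elliptic with irrational $\rho$, the elliptic branch is born fully stable for a set of $n$ of positive lower density.
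\end{theorem}

\begin{proof}
Isoenergetic reduction and Moser's convergent normal form near a hyperbolic periodic orbit~\cite{Moser56} again give Eq.~\eqref{eq:pass}, with $j<0$ inside the tube. The touching symmetry line gives an arc $\Lambda_A$ with a negative contact of type (a), on the side $C<C_*$. At the other symmetric point, the stable and unstable directions are mirror images. They are distinct exactly when neither is along $e_1$ or $e_2$. So the arc $\Lambda_B$ through this point is nondegenerate.

Lemma~\ref{lem:fold} and Proposition~\ref{prop:stab} apply. Solutions require $F(E)\le2\pi n$, so each fold is a local maximum of $C$. Turns near $\gamma$ encircle neither primary, so the cyclers inherit the circuits of the two homoclinics. The last assertion follows from Eq.~\eqref{eq:sv} and the equidistribution of $n\rho$ modulo one.
\end{proof}

Under these hypotheses, a single type $(k_1,k_2)$ contains infinitely many branches, and the bound $C_{(k_1,k_2)}$ is the limit of their births. The saddle-center birth conjectured in Ref.~\cite{RR} holds locally for all but finitely many branches of the cascade.

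\textit{Outlook.}
Stable ballistic cyclers exist at every mass ratio, including all those below the numerically explored range. Three questions remain open.

The first is the sense of revolution. The cyclers of Theorem~\ref{thm:main} inherit their winding numbers from homoclinics that we do not locate. Verifying the hypotheses of Theorem~\ref{thm:cascade} at a given $\mu$ would yield infinitely many fully stable prograde branches there. We have not carried out such a verification.

The second is whether any degenerate mass ratio exists. By Proposition~\ref{prop:dichotomy}, one transverse homoclinic in each realm, at a single energy below $E_0$, rules it out. The corresponding exception also appears in the existence theorem for collision-free periodic orbits in Ref.~\cite{LS}.

The third is the full conjecture of Ref.~\cite{RR}. Our argument does not cover branches with few turns in the neck, and it gives no lower bound on the widths of the stable windows.

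\textit{Appendix: proof of Lemma~\ref{lem:rho}.}
Let $d_i$ be the distance from $L_1$ to $m_i$, and put
\[
a_i=m_i/d_i^3,\qquad c_2=a_1+a_2,\qquad c_3=a_2/d_2-a_1/d_1,\qquad c_4=a_1/d_1^2+a_2/d_2^2 .
\]
Write $c=c_2$. Force balance and $m_1+m_2=1$ give $a_i=(c-1)/(1+d_i+d_i^2)$. Summing gives $c/(c-1)=(4-2d_1d_2)/(3+d_1^2d_2^2)<\frac43$. Hence
\begin{equation}
c>4,\qquad c_3^2\le\max(a_1,a_2)\,c_4<(c-1)c_4 .
\label{eq:c}
\end{equation}

The characteristic equation gives $\omega^2=c+e$, where $(1-e)^2=c(1-3e)$ and $\frac14<e<\frac13$. Thus $\rho(0)=\sqrt{c/(c+e)}\in(\frac12,1)$, which proves vertical ellipticity for small $E$.

We expand in the amplitude $A$, as in Ref.~\cite{Richardson}, measuring $x$ from $L_1$. The cubic and quartic terms of $-\bar U$ are $c_3(x^3-\frac32xy^2)+c_4(x^4-3x^2y^2+\frac38y^4)$, and
\[
\bar U_{zz}=c+3c_3x+c_4(6x^2-\tfrac32y^2)+\cdots .
\]
To first order $x=-A\cos\phi$, $y=\sqrt K A\sin\phi$, and $E=\omega I=DA^2/2$, where
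\[
K=1+\frac{3c}{1+e}=\frac{4\omega^2}{(1+e)^2},\qquad D=c(K-2)+eK-1 .
\]
The bounds on $c$ and $e$ give
\[
10<1+\tfrac94c<K<1+\tfrac{12}5c,\qquad c(K-2)<D<(c+\tfrac13)(K-2).
\]

At second order $x$ acquires the mean $\frac34c_3A^2(K-2)/(1+2c)$. The second harmonic is forced by $\frac34c_3A^2\mathbf f$, with $\mathbf f=(K+2,2\sqrt K)^T$. Its response is governed by
\[
Q=\mathbf f^T\begin{pmatrix}4\omega^2+1+2c&4\omega\\4\omega&4\omega^2+1-c\end{pmatrix}^{-1}\mathbf f
=\frac{3K^2+24K+12-\dfrac{4(3K^2+12K-4)}{(1+e)K}}{18c+15e-6}<\frac{K(K+5)}{6c-1}.
\]
The averaged correction to the Hamiltonian is
\[
\tfrac9{32}c_3^2A^4\Bigl[\frac{(K-2)^2}{1+2c}+\frac Q2\Bigr]-\tfrac3{64}c_4A^4(3K^2-8K+8).
\]
Its derivative in $I$ is the shift of the planar frequency $\omega_p$. The squared vertical frequency $\omega_v^2$ shifts by the mean of $\bar U_{zz}-c$, plus the Mathieu term $(3c_3A)^2/[2(\omega^2-4c)]$. At $A=0$, therefore,
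\begin{align*}
\frac{d\log\omega_p}{d(A^2)}&=\frac{9c_3^2}{8D}\Bigl[\frac{(K-2)^2}{1+2c}+\frac Q2\Bigr]-\frac{3c_4(3K^2-8K+8)}{16D},\\
\frac{d\log\omega_v}{d(A^2)}&=\frac{9c_3^2}{8c}\Bigl[\frac{K-2}{1+2c}-\frac2{3c-e}\Bigr]-\frac{3c_4(K-4)}{8c}.
\end{align*}
Write $d\log\rho/d(A^2)=P_4c_4-P_3c_3^2$. Since $3K^2-8K+8>(K-2)(3K-2)$ and $K>1+\frac94c$,
\[
P_4>\frac3{16}\Bigl[\frac{3K-2}{c+\frac13}-\frac{2K-8}{c}\Bigr]>\frac{27}{64}+\frac{57}{64c}.
\]
Since $D>c(K-2)$, the terms of $P_3$ containing $1+2c$ have a negative sum. Also
\[
\frac{(c-1)Q}{D}<\frac{K+5}{K-2}\cdot\frac{K(c-1)}{c(6c-1)}<\frac{15}8\cdot\frac25=\frac34 .
\]
It follows that
\[
(c-1)P_3<\frac9{16}\cdot\frac34+\frac9{4(3c-e)}<\frac{27}{64}+\frac9{11c}<P_4 .
\]
With Eq.~\eqref{eq:c}, this gives $P_4c_4-P_3c_3^2>0$. Since $\rho$ is analytic in $A$, it is strictly increasing for small $E$. \qed

\end{document}
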